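\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ubar}[1]{\underline{#1}}
\def\dtau{\partial_\tau}
\def\dx{\partial_x}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}

\title[A short stability proof for gas transport]{A short proof of stability for instationary gas transport via a pointwise energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Egger and Giesselmann for subsonic gas flow in pipes with quadratic friction. Adding one linear term to the relative energy allows two solutions with different parameters to be compared directly, without treating either as an approximate solution. The proof then consists of one application of the chain rule, two scalar inequalities, and Gronwall's lemma. It needs no bounds on spatial derivatives, gives better exponents for both model parameters, and requires no further estimate on networks.
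\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

In the scaling adapted to long pipes and strong wall friction \cite{BGH,EG}, the density $\rho$ and velocity $w$ of a barotropic gas obey
\begin{align}
a \dtau \rho + \dx m &= 0, \label{eq:sys1}\\
\eps^2 \dtau w + \dx h + \gamma |w| w &= 0, \label{eq:sys2}
\end{align}
for $0<x<\ell$ and $0<\tau<T$, where the mass flow rate and the total specific enthalpy are
\begin{align} \label{eq:sys3}
m = a\rho w \qquad \text{and} \qquad h = \tfrac12 \eps^2 w^2 + P'(\rho) + gz.
\end{align}
The cross section $a$, the friction coefficient $\gamma$, and the gravitational potential $gz$ may depend on $x$, but not on $\tau$. The function $P$ is the pressure potential and $\eps \ge 0$ is a constant of the order of the Mach number. We write $h_\partial=(h(0),h(\ell))$ for the boundary values of $h$.

\subsection*{Scope and summary of main results}

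Let $(\rho,w)$ and $(\hat\rho,\hat w)$ solve \eqref{eq:sys1}--\eqref{eq:sys3} with parameters $\eps,\gamma$ and $\hat\eps,\hat\gamma$, respectively, and with the same $a$, $P$, and $gz$. We work under the hypotheses of Egger and Giesselmann \cite{EG}:
\begin{itemize}
\item[(A1)] $P$ is smooth, and for some positive constants $\ubar\rho,\bar\rho,\bar w,\bar\eps,\ubar a,\bar a$ one has $\ubar a \le a \le \bar a$ and
\begin{align} \label{eq:subsonic}
\rho P''(\rho) \ge 4\bar\eps^2 \bar w^2 \qquad \text{for all } \ubar\rho \le \rho \le \bar\rho.
\end{align}
\item[(A2)] The parameters satisfy $0 \le \eps,\hat\eps \le \bar\eps$ and $0<\ubar\gamma \le \gamma,\hat\gamma \le \bar\gamma$, and the solutions satisfy $\ubar\rho \le \rho,\hat\rho \le \bar\rho$ and $|w|,|\hat w| \le \bar w$.
\end{itemize}
Their main result \cite[Theorem~17]{EG} states that, if $(\hat\rho,\hat w)$ is Lipschitz continuous, then
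\begin{equation} \label{eq:EG}
\begin{split}
&\|\rho(\tau)-\hat\rho(\tau)\|_{L^2}^2 + \eps^2\|w(\tau)-\hat w(\tau)\|_{L^2}^2 + \int_0^\tau \|w-\hat w\|_{L^3}^3\,ds \\
&\qquad \le \hat C e^{\hat c\tau}\Big(\|\rho(0)-\hat\rho(0)\|_{L^2}^2 + \eps^2\|w(0)-\hat w(0)\|_{L^2}^2 \\
&\qquad\qquad\qquad\quad + \|\gamma-\hat\gamma\|_{L^\infty}^{3/2} + |\eps^2-\hat\eps^2| + \int_0^\tau |h_\partial-\hat h_\partial|\,ds\Big).
\end{split}
\end{equation}
The constants are uniform in $\eps$ and $\hat\eps$, and they do not involve derivatives of $(\rho,w)$.

Our aim is a simpler, self-contained proof of \eqref{eq:EG}. The argument in fact gives more: the two parameter terms can be replaced by the smaller quantities $\|\gamma-\hat\gamma\|_{L^2}^2$ and $|\eps^2-\hat\eps^2|^{3/2}$, and the Lipschitz bound is needed in time only. For well-prepared data, the error bound in the parabolic limit thereby improves from $O(\eps^2)$ to $O(\eps^3)$.

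\subsection*{Main tools}

The proof in \cite{EG} inserts $(\hat\rho,\hat w)$ into the equations with parameters $\eps,\gamma$, and then applies an abstract perturbation result for port-Hamiltonian systems whose five conditions are verified in turn. The insertion creates a residual, containing $\dx\hat w$, which has to be estimated. It also assigns to $(\hat\rho,\hat w)$ an enthalpy different from $\hat h$. The boundary and coupling conditions do not hold for that enthalpy, so correction terms must be estimated at each pipe end and each junction.

Here each solution keeps its own parameters. We subtract the two systems and multiply by the true differences $h-\hat h$ and $m-\hat m$. All spatial derivatives then combine into the flux $(h-\hat h)(m-\hat m)$, and we choose the energy density to fit these multipliers. It differs from the usual relative energy density by the single term $\frac12 a(\eps^2-\hat\eps^2)\hat w^2(\rho-\hat\rho)$. The residual, the boundary correction, and the junction correction then never appear. The friction term is also kept in one piece, so that one inequality covers the perturbations of both $\rho$ and $\gamma$.

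\subsection*{Review of related work}

The relative energy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}, and our proof remains an instance of it. Lattanzio and Tzavaras \cite{LT} applied it to diffusive limits with linear friction, viewing the limit as an approximate solution of the hyperbolic problem, and obtained the rate $O(\eps^4)$.

The closest work is \cite{EG}; our numbering and comparisons refer to its arXiv version. From there we take the use of the variables $(\rho,w)$, which produces a flux of product form, the Hessian bound in Lemma~\ref{lem:energy}, and the idea of controlling the velocity in $L^3$ through friction. For $\eps=\hat\eps$, our energy is exactly that of \cite{EG}. The same relative energy has since been used for numerical schemes \cite{EGKP} and for observers \cite{GGK,CG}, where the states being compared share one energy functional. In \cite{GGK,CG} it is also supplemented by an extra term, of a different form, whose purpose is to produce exponential decay.

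\subsection*{Outline of the manuscript}

Section~\ref{sec:2} derives the energy balance. Section~\ref{sec:3} completes the proof of the stability estimate and applies it to the parabolic limit. Networks are treated in Section~\ref{sec:4}.

\section{A pointwise energy balance} \label{sec:2}

\subsection{Notation and basic assumptions}

As in \cite{EG}, a \emph{classical solution} has the regularity
\[
\rho,w \in C^1([0,T];L^2(0,\ell)), \qquad h,m \in C^0([0,T];H^1(0,\ell)),
\]
and satisfies \eqref{eq:sys1}--\eqref{eq:sys3} almost everywhere. Such $\rho,w$ are absolutely continuous in $\tau$ for almost every $x$, and $h,m$ are absolutely continuous in $x$ for every $\tau$. This justifies the chain rule in time and the product rule in space used below.

From now on, $(\rho,w)$ and $(\hat\rho,\hat w)$ are classical solutions satisfying (A1)--(A2). A hat marks a quantity formed with the second solution \emph{and its own parameters}; for instance, $\hat h=\frac12\hat\eps^2\hat w^2+P'(\hat\rho)+gz$. We abbreviate
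\[
r=\rho-\hat\rho, \qquad u=w-\hat w, \qquad \delta=\eps^2-\hat\eps^2, \qquad f=\gamma|w|w, \qquad \hat f=\hat\gamma|\hat w|\hat w.
\]
The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on the bounds in (A1)--(A2), including the maxima of $P''$ and $|P'''|$ on $[\ubar\rho,\bar\rho]$.

\subsection{Evolution of the modified relative energy}

We compare the two solutions by means of the function
\begin{align} \label{eq:E}
E = P(\rho)-P(\hat\rho)-P'(\hat\rho)\,r + \tfrac12\eps^2\hat\rho\,u^2 + \tfrac12(\eps^2w^2-\hat\eps^2\hat w^2)\,r.
\end{align}
It is chosen to vanish at $(\rho,w)=(\hat\rho,\hat w)$ and to have the partial derivatives in the left column of \eqref{eq:partials} below.

\begin{lemma} \label{lem:balance}
Almost everywhere in $(0,T)\times(0,\ell)$,
\begin{align} \label{eq:balance}
a\dtau E + \dx\big[(h-\hat h)(m-\hat m)\big] + (f-\hat f)(m-\hat m) = a\,(R_1\,\dtau\hat\rho + R_2\,\dtau\hat w),
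\end{align}
where $R_1=P'(\rho)-P'(\hat\rho)-P''(\hat\rho)r+\frac12\eps^2u^2$ and $R_2=(\eps^2 r-\delta\rho)\,u$.
\end{lemma}

\begin{proof}
Let $q=(m-\hat m)/a=\hat\rho u+wr=\rho u+\hat w r$. As a function of $\rho,w,\hat\rho,\hat w$, the expression \eqref{eq:E} has the partial derivatives
\begin{equation} \label{eq:partials}
\begin{aligned}
E_\rho &= h-\hat h, &\qquad\quad E_{\hat\rho} &= -(h-\hat h)+R_1,\\
E_w &= \eps^2 q, & E_{\hat w} &= -\eps^2\hat\rho u-\hat\eps^2\hat w r = -\hat\eps^2 q+R_2.
\end{aligned}
\end{equation}
By the chain rule,
\[
a\dtau E = (h-\hat h)\,a\dtau r + (m-\hat m)\,\dtau(\eps^2w-\hat\eps^2\hat w) + a\,(R_1\,\dtau\hat\rho+R_2\,\dtau\hat w).
\]
It remains to insert $a\dtau r=-\dx(m-\hat m)$ and $\dtau(\eps^2w-\hat\eps^2\hat w)=-\dx(h-\hat h)-(f-\hat f)$, which are the differences of the equations \eqref{eq:sys1} and \eqref{eq:sys2} for the two solutions.
\end{proof}

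\section{Stability analysis and parabolic limit} \label{sec:3}

\subsection{Two scalar inequalities}

The next two lemmas bound the energy and the friction term in \eqref{eq:balance}. They concern real numbers in the ranges (A2) and do not use the equations.

\begin{lemma} \label{lem:energy}
One has $\;c\,(r^2+\eps^2u^2)-C\delta^2 \le E \le C\,(r^2+\eps^2u^2+\delta^2)$.
\end{lemma}

\begin{proof}
Fix $(\hat\rho,\hat w)$ and expand $E$ in $(\rho,w)$ about this point. By \eqref{eq:partials} and Taylor's theorem, there is an intermediate state $(\rho_*,w_*)$ with
\[
E=\tfrac12 Q+\eps^2w_*ru+\tfrac12\delta\hat w^2r, \qquad Q=P''(\rho_*)\,r^2+\rho_*\eps^2u^2.
\]
Condition \eqref{eq:subsonic} gives $\eps|w_*|\le\frac12\sqrt{\rho_*P''(\rho_*)}$, and hence $|\eps^2w_*ru|\le\frac14Q$. It also gives $P''(\rho_*)\ge c$, so that $Q$ is comparable to $r^2+\eps^2u^2$ and $|\frac12\delta\hat w^2r|\le\frac18Q+C\delta^2$.
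\end{proof}

\begin{lemma} \label{lem:friction}
One has $\;(f-\hat f)(m-\hat m) \ge c\,(|w|+|\hat w|)\,u^2 - C\,(r^2+|\gamma-\hat\gamma|^2)$.
\end{lemma}

\begin{proof}
We may assume that $S=|w|+|\hat w|>0$. Then $|w|w-|\hat w|\hat w=\theta Su$ with $\frac12\le\theta\le1$, namely $\theta=1$ if $w\hat w\ge0$, and $\theta=(w^2+\hat w^2)/S^2$ otherwise. With $b=(\gamma-\hat\gamma)|\hat w|\hat w/S$, Young's inequality yields
\[
(f-\hat f)(m-\hat m) = aS\,(\gamma\theta u+b)(\rho u+\hat wr) \ge aS\,\big(\tfrac14\ubar\gamma\,\ubar\rho\,u^2-C(r^2+b^2)\big).
\]
The claim follows since $|b|\le\bar w|\gamma-\hat\gamma|$ and $S\le2\bar w$.
\end{proof}

\subsection{Stability estimate}

Integrating the energy balance now gives the main result.

\begin{theorem} \label{thm:main}
Let $(\rho,w)$ and $(\hat\rho,\hat w)$ be classical solutions of \eqref{eq:sys1}--\eqref{eq:sys3} with parameters $\eps,\gamma$ and $\hat\eps,\hat\gamma$. Assume (A1)--(A2) and $|\dtau\hat\rho|,|\dtau\hat w|\le L$ almost everywhere. Then, for all $0\le\tau\le T$,
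\begin{equation} \label{eq:main}
\begin{split}
&\|\rho(\tau)-\hat\rho(\tau)\|_{L^2}^2 + \eps^2\|w(\tau)-\hat w(\tau)\|_{L^2}^2 + \int_0^\tau \|w-\hat w\|_{L^3}^3\,ds \\
&\qquad \le \hat C e^{\hat c\tau}\Big(\|\rho(0)-\hat\rho(0)\|_{L^2}^2 + \eps^2\|w(0)-\hat w(0)\|_{L^2}^2 \\
&\qquad\qquad\qquad\quad + \|\gamma-\hat\gamma\|_{L^2}^{2} + |\eps^2-\hat\eps^2|^{3/2} + \int_0^\tau |h_\partial-\hat h_\partial|\,ds\Big),
\end{split}
\end{equation}
where $\hat c,\hat C$ depend only on $\ell$, $L$, and the bounds in (A1)--(A2). In particular, \eqref{eq:EG} holds.
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $\ell$ and $L$. Taylor's theorem for $P'$ and the bound $\eps\le\bar\eps$ give $|R_1|+|R_2|\le C(r^2+\eps^2u^2+|\delta||u|)$. Since $|w|+|\hat w|\ge|u|$, Lemma~\ref{lem:friction} contributes a term $c|u|^3$ to the left side of \eqref{eq:balance}, and Young's inequality gives $C|\delta||u|\le\frac c2|u|^3+C'|\delta|^{3/2}$. Therefore
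\begin{align} \label{eq:local}
a\dtau E+\dx\big[(h-\hat h)(m-\hat m)\big]+c|u|^3 \le C\big(r^2+\eps^2u^2+|\gamma-\hat\gamma|^2+|\delta|^{3/2}\big).
\end{align}
Integrate over $(0,\tau)\times(0,\ell)$. Apply Lemma~\ref{lem:energy} at the times $0$ and $\tau$, noting that $\delta^2\le\bar\eps|\delta|^{3/2}$, and use $|m-\hat m|\le2\bar a\bar\rho\bar w$ at the ends of the pipe. Writing $Y(\tau)$ for the left side of \eqref{eq:main} and $D(\tau)$ for the bracket on its right side, we obtain
\[
Y(\tau)\le C(1+\tau)D(\tau)+C\int_0^\tau Y(s)\,ds.
\]
As $D$ is non-decreasing, Gronwall's lemma gives $Y(\tau)\le C(1+\tau)e^{C\tau}D(\tau)$, which proves \eqref{eq:main}. Finally, $\|\gamma-\hat\gamma\|_{L^2}^2\le\ell\bar\gamma^{1/2}\|\gamma-\hat\gamma\|_{L^\infty}^{3/2}$ and $|\delta|^{3/2}\le\bar\eps|\delta|$, so \eqref{eq:EG} follows.
\end{proof}

\begin{remark} \label{rem:flow}
If $|\hat w|\ge w_0>0$, then Lemma~\ref{lem:friction} also provides a term $cw_0u^2$. This absorbs $C|\delta||u|$ at the cost of $C'\delta^2$. Hence \eqref{eq:main} then holds with $|\eps^2-\hat\eps^2|^2$ in place of $|\eps^2-\hat\eps^2|^{3/2}$, and with constants that also depend on $w_0$.
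\end{remark}

\subsection{The parabolic limit problem}

For $\hat\eps=0$ and $\hat\gamma=\gamma$, the second solution satisfies
\[
a\dtau\hat\rho+\dx(a\hat\rho\hat w)=0, \qquad \dx\big(P'(\hat\rho)+gz\big)+\gamma|\hat w|\hat w=0.
\]
We have never divided by $\eps$ or $\hat\eps$, so the following is a special case of Theorem~\ref{thm:main}.

\begin{corollary} \label{cor:limit}
Under the assumptions of Theorem~\ref{thm:main}, let $\hat\eps=0$, $\hat\gamma=\gamma$, $\hat\rho(0)=\rho(0)$, and $\hat h_\partial=h_\partial$. Then
\[
\|\rho(\tau)-\hat\rho(\tau)\|_{L^2}^2+\int_0^\tau\|w-\hat w\|_{L^3}^3\,ds \le \hat Ce^{\hat c\tau}\big(\eps^2\|w(0)-\hat w(0)\|_{L^2}^2+\eps^3\big).
\]
\end{corollary}

\begin{remark}
By (A2), the right side is always $O(\eps^2)$ on bounded time intervals, which recovers \cite[Theorem~19]{EG}. It is $O(\eps^3)$ if $\|w(0)-\hat w(0)\|_{L^2}^2=O(\eps)$. If $\|w(0)-\hat w(0)\|_{L^2}=O(\eps)$ and $|\hat w|\ge w_0>0$, then Remark~\ref{rem:flow} gives the bound $O(\eps^4)$, the rate found in \cite{LT} for linear friction.
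\end{remark}

\section{Extension to gas networks} \label{sec:4}

Consider a finite directed graph $(\V,\E)$ whose edges $e$ are intervals $(0,\ell^e)$. Let $\E(v)$ be the set of edges meeting the vertex $v$, and put $n^e(v)=1$ if $e$ ends at $v$ and $n^e(v)=-1$ if $e$ starts there. Vertices of degree one form the boundary $\V_\partial$, and $h_\partial$ now collects the values of $h$ on $\V_\partial$. A classical solution on the network is a classical solution on each edge which satisfies the coupling conditions \cite{Rei,Egg}
\begin{align} \label{eq:coupling}
\sum_{e\in\E(v)}n^e(v)\,m^e(v)=0, \qquad h^e(v)=h^v \quad\text{for all } e\in\E(v),
\end{align}
at every vertex $v\notin\V_\partial$, with some value $h^v=h^v(\tau)$.

\begin{theorem} \label{thm:net}
Let $(\rho,w)$ and $(\hat\rho,\hat w)$ be classical solutions on the network which satisfy the assumptions of Theorem~\ref{thm:main} on every edge. Then \eqref{eq:main}, and hence Corollary~\ref{cor:limit}, hold with the norms taken over the network. The constants depend on the graph through its total length and the number of boundary vertices.
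\end{theorem}

\begin{proof}
Integrate \eqref{eq:local} over each edge and add the results. Both solutions satisfy \eqref{eq:coupling}, so the flux terms at a vertex $v\notin\V_\partial$ sum to
\[
(h^v-\hat h^v)\sum_{e\in\E(v)}n^e(v)\big(m^e(v)-\hat m^e(v)\big)=0.
\]
Only the terms on $\V_\partial$ remain, and we conclude as for a single pipe.
\end{proof}

\section{Summary}

The stability theorem of \cite{EG} follows by integrating the identity \eqref{eq:balance}. The flux in this identity is built from the quantities that the boundary and coupling conditions actually prescribe. This removes the residual and the correction terms from the proof, and with them the loss of order in $\eps$ that they caused at pipe ends and junctions.

\end{document}
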